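\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{SO(3)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{The energy of a buckled dislocation in a thin elastic sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a free sheet of thickness $h$ and radius $R\leq\infty$
containing an edge dislocation with Burgers vector of length $b$, in
three dimensional nonlinear elasticity. For $b\leq h$ we compute the
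minimum energy up to an error $O(b^2)$, and prove that the classical
logarithm is cut off at the buckling radius $h^2/b$. For $b\geq h$ we
prove that the energy is at most $Ch^{3/2}b^{1/2}$ and at least
$ch^2\min\{\log(R/b),\log^{3/11}(b/h)\}$. This gives the first
divergence rate for the rescaled energy at finite thickness.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An edge dislocation in a planar crystal stores an energy that grows
like the logarithm of the size of the crystal. A free sheet can do
better by leaving the plane. Nelson and Peliti \cite{NP} proposed that
buckling screens the stress of the dislocation and makes its energy
finite, and the simulations of Seung and Nelson \cite{SN} support
this. In the resulting picture (see also \cite{N}), a dislocation with
Burgers vector of length $b$, in a sheet of thickness $h$, has the
classical flat stress field up to a {\em buckling radius} of order
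$h^2/b$, and little energy farther out. This underlies the prediction
that free crystalline membranes melt at every positive temperature.

Rigorous results are more recent. Kupferman \cite{K} showed that if
stretching is forbidden, the bending energy of a sheet of radius $R$
does diverge, like $\log(R/b)$. For finite thickness, the only bounds
we know are those of Kupferman, Maor and Padilla-Garza
\cite[Theorem 1.2]{KMP}. For $R>2\max(b,h)$, the minimum energy $E$ per
unit thickness satisfies
\begin{equation}
\begin{split}
E&\geq c\min(b,h)^2\log(2+h/b),\\
E&\leq C\min\{b^2\log(R/b),\ h^2+b^2,\ h^2\log(R/b)\}.
\end{split}
\label{eq:KMP}
\end{equation}
The entry $h^2+b^2$ comes from a single-fold construction due to
Conti, and shows that $E$ stays bounded as $R\to\infty$.

Two questions remain. For $b\ll h$, the bounds (\ref{eq:KMP}) give
neither the buckling radius nor the coefficient of the logarithm, and
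for $R=\infty$ they are of different orders. For $b\gg h$, the lower
bound is only $ch^2$. The authors of \cite{KMP} expect a logarithmic
divergence of $E/h^2$ when $b/R=(h/R)^\beta$ with $0<\beta<1$. They
point out that adding up independent estimates on annuli cannot be
expected to show this. The related limit $h\to0$ for an infinite sheet
was raised as a question in \cite{K}.

We answer the first question completely. For a material with shear
modulus $\mu$ and Poisson ratio $\nu$, and for all $b\leq h$,
\begin{equation}
E=\frac{\mu b^2}{4\pi}\left[\frac{1}{1-\nu}\log\frac hb
+(1+\nu)\log\frac{\min(R,h^2/b)}{h}\right]+O(b^2).
\label{eq:main1}
\end{equation}
For all $b\geq h$ we show that
\begin{equation}
c\min\Big\{\log\frac Rb,\Big(\log\frac bh\Big)^{3/11}\Big\}
\leq\frac{E}{h^2}\leq
C\min\Big\{\log\frac Rb,\Big(\frac bh\Big)^{1/2}\Big\},
\label{eq:main2}
\end{equation}
where the first entry on the right is the one in (\ref{eq:KMP}). So,
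for $b\geq h$, the ratio $E/h^2$ stays bounded exactly when
$\min(R/b,b/h)$ does. The order of $E$ is $h^2\log(R/b)$ whenever
$\log(b/h)\geq\log^{11/3}(R/b)$. In the regime $0<\beta<1$, the ratio
$E/h^2$ diverges at least like $\log^{3/11}(R/h)$. This falls short of
the exponent $1$ expected in \cite{KMP}, which we neither prove nor
disprove.

Our starting point is Venkataramani's analysis of the minimal ridge
\cite{V}. There a ridge is described by its cross sections. Each is a
curve without stretching, which takes up a definite length, its {\em
asymptotic shift}. The width of the cross sections is set by a
competition between bending across the ridge and stretching along it.
A dislocation prescribes the shift to be $b$. Our upper bounds use the
self similar solutions of \cite{V} in this setting. For the lower bound
in (\ref{eq:main2}), we split the shift according to the slope at which
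it is stored, and show that each part is almost conserved along the
ridge.

Sec.~\ref{sec:setup} describes the model and its natural scales. The
lower bounds are in Sec.~\ref{sec:lower} and the upper bounds in
Sec.~\ref{sec:upper}. In Sec.~\ref{sec:structure} we locate the energy
of almost minimizers, and Sec.~\ref{sec:discussion} discusses what
remains open.

\section{The variational problem} \label{sec:setup}

We use the model of \cite{KMP}, with a general isotropic linear
response. We always assume $2\max(b,h)<R\leq\infty$. The letters $c,C$
stand for positive constants that depend only on the material.

\subsection{Coordinates}

Let $(r,\theta)$ be polar coordinates for $x\in\R^2$. The sheet is
$A\times I$, with $A=\{b<r<R\}$ and $I=(-h/2,h/2)$. The dislocation
enters through the prestrain
$$
Q=\Id+P,\qquad P=\frac{b}{2\pi}\,e_2\otimes\nabla\theta,\qquad
|P|=\frac{b}{2\pi r}.
$$
We use the same letters for these $3\times3$ matrices and their planar
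blocks. The multivalued map
$$
z=x+\frac{b\theta}{2\pi}\,e_2
$$
has gradient $Q$, and we call it the {\em natural coordinate}. Its
branches differ by translations. Hence the derivative $Du=\nabla
u\,Q^{-1}$, the area element $dz=\det Q\,dx$, straight lines, and
convolution in $z$ with a kernel of small support are all well defined
on $A$. Lengths and areas in $x$ and in $z$ are comparable.

\subsection{The elastic energy}

The energy of $f\in W^{1,2}_{loc}(A\times I;\R^3)$ per unit thickness
is
$$
\En(f)=\frac1h\int_{A\times I}W(F)\det Q\,dx\,dx_3,\qquad
F=\nabla f\,Q^{-1}.
$$
We write $\En(f;r_0,r_1)$ for the contribution of $r_0<r<r_1$, and
$E=\inf\En$. There are no boundary conditions. We assume that
$W(TF)=W(F)$ for $T\in\SO$, that
$$
c_0\dist^2(F,\SO)\leq W(F)\leq C\dist^2(F,\SO),
$$
and that
$$
|W(\Id+G)-q(G)|\leq C|G|^3,\qquad
q(G)=\mu|\sym G|^2+\frac\lambda2(\tr G)^2 .
$$
Then $\mu>0$ and $3\lambda+2\mu>0$, and $\nu=\lambda/(2\lambda+2\mu)$.
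The density $\dist^2(F,\SO)$ of \cite{KMP} has $\mu=1$, $\lambda=0$.
By comparison, (\ref{eq:KMP}) holds for every such $W$.

Set $B_0=\lambda+\mu$ (plane strain) and $B_1=\mu(1+\nu)/(1-\nu)$
(plane stress). For symmetric $2\times2$ matrices, with $^\circ$
denoting the trace free part, let
$$
q_i(e)=\mu|e^\circ|^2+\frac{B_i}{2}(\tr e)^2,\qquad
q_i^*(\sigma)=\frac{|\sigma^\circ|^2}{4\mu}
+\frac{(\tr\sigma)^2}{8B_i}.
$$
If $q^*$ is the Legendre transform of $q$ on symmetric matrices, then
\begin{equation}
\begin{aligned}
q(\diag(e,0))&=q_0(e),&
q\big(\diag(e,-\tfrac{\nu}{1-\nu}\tr e)\big)&=q_1(e),\\
q^*(\diag(\sigma,\nu\tr\sigma))&=q_0^*(\sigma),&
q^*(\diag(\sigma,0))&=q_1^*(\sigma).
\end{aligned}
\label{eq:planar}
\end{equation}
The numbers $K_i=\mu B_i/(2\pi(\mu+B_i))$ are
$$
K_0=\frac{\mu}{4\pi(1-\nu)},\qquad K_1=\frac{\mu(1+\nu)}{4\pi}.
$$
When $b\leq h$ we put
$$
K(r)=\begin{cases}K_0&r<h,\\ K_1&h\leq r<h^2/b,\\ 0&r\geq h^2/b,
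\end{cases}
\qquad
\Lambda(r_0,r_1)=\int_{r_0}^{r_1}K(r)\,\frac{dr}{r}.
$$
Thus (\ref{eq:main1}) says that $E=b^2\Lambda(b,R)+O(b^2)$.

Besides (\ref{eq:KMP}), we use two known results.

\smallskip
{\bf (R)} \cite[Theorem 3.1]{FJM}, \cite[Theorem 6]{FJM2}. On a bounded
Lipschitz domain $\Omega\subset\R^3$, for each $f\in W^{1,2}$ there is
$T\in\SO$ with $\int|\nabla f-T|^2\leq C_\Omega\int\dist^2(\nabla
f,\SO)$. The constant is invariant under dilations. If
$\Omega=\omega\times(0,t)$ with $t\leq1$, then $C_\Omega\leq C_\omega
t^{-2}$.

\smallskip
{\bf (B)} (The embedding $\dot H^1\subset\dot B^{2/3}_{3,2}$ in the
plane \cite[Chapter 6]{BL}.) If $V\in H^1(\R^2)$ and
$\varpi(\ell)=\sup_{|\xi|\leq\ell}\|V(\cdot+\xi)-V\|_{L^3}$, then
$$
\int_0^\infty\big(\ell^{-2/3}\varpi(\ell)\big)^2\,\frac{d\ell}{\ell}
\leq C\int|\nabla V|^2 .
$$

Throughout, $\chi$ is a fixed smooth function with $0\leq\chi\leq1$,
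equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Rescalings}

Multiplying $b,h,R$ by $s$ multiplies $E$ by $s^2$. The following
heuristic explains the other scales, and is not used in the proofs. A
ridge of width $\rho$ that takes up a length $b$ has squared slope
$b/\rho$. If its width doubles over a distance $X$, it costs $h^2bX/
\rho^2$ in bending and $b^2\rho^3/X^3$ in stretching. These balance for
$$
\rho\sim(h^2/b)^{1/5}X^{4/5},
$$
and the cost is then $b^2(h^2/(bX))^{3/5}$. A flat sheet pays $b^2$ for
each doubling of the radius. So the ridge should win for $X\gg h^2/b$.

\section{Lower bounds} \label{sec:lower}

\subsection{Small Burgers vectors}

\begin{theorem} \label{thm:low1}
Let $b\leq h$ and $b\leq r_0\leq r_1\leq R$. For every $f$,
$$
\En(f;r_0,r_1)\geq b^2\Lambda(r_0,r_1)-Cb^2 .
$$
\end{theorem}

\begin{remark}
Linearizing on annuli by means of (R) is standard for dislocations
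\cite{SZ,KMP}. To keep the error bounded, we test the strain against a
superposition of stress fields, each in equilibrium on its own annulus.
\end{remark}

Write $S=\sqrt{F^TF}-\Id$, so that $|S|\leq\dist(F,\SO)$.

\begin{lemma} \label{lem:young}
For every $F$ and every symmetric $\Sigma$,
$$
\Sigma:S\leq W(F)+q^*(\Sigma)+C|\Sigma|^3 .
$$
\end{lemma}

\begin{proof}
If $|\Sigma|\leq c_0\dist(F,\SO)$, then $\Sigma:S\leq W(F)$. Otherwise
$|S|\leq|\Sigma|/c_0$. If $\det F>0$, then $W(F)=W(\Id+S)\geq
q(S)-C|\Sigma|^3$, and the claim follows from the definition of
$q^*$. If $\det F\leq0$, then $\dist(F,\SO)\geq1$, so $|\Sigma|>c_0$
and $\Sigma:S\leq|\Sigma|^3/c_0^2$.
\end{proof}

For $s>0$ let $A^s=\{s<r<2s\}$, and set
$$
\phi_s=x_1\chi(r/s),\qquad\sigma_s=\cof\nabla^2\phi_s,\qquad
N_s=\phi_s\Id-\cof\sym\nabla\big(\chi(r/s)v\big),
$$
where $v=(\frac12(x_1^2-x_2^2),\,x_1x_2)$. Since $\sym\nabla
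v=x_1\Id$, both $\sigma_s$ and $N_s$ vanish outside $A^s$. We have
$\dv\sigma_s=0$ and $\dv\dv N_s=\Delta\phi_s=\tr\sigma_s$. The second
row of $\sigma_s$ is $\nabla^\perp\partial_1\phi_s$, so
\begin{equation}
\int\sigma_s:P\,dx=\frac{b}{2\pi}\iint\partial_r(\partial_1\phi_s)\,
dr\,d\theta=-b .
\label{eq:pairing}
\end{equation}
For smooth functions $\omega,\zeta$ of $x_3$, with $\zeta$ compactly
supported in $I$, define
$$
\tau_s[\omega,\zeta]=\begin{pmatrix}
\omega\,\sigma_s+\nu\zeta''N_s&-\nu\zeta'\dv N_s\\
-\nu\zeta'(\dv N_s)^T&\nu\zeta\tr\sigma_s\end{pmatrix}.
$$
This field is symmetric and divergence free, and it exerts no traction
on the boundary of $A^s\times I$. Hence it is orthogonal to all
gradients. By (\ref{eq:pairing}) and $\int\zeta''=0$, we have
$\int\tau_s[\omega,\zeta]:P=-b\int_I\omega$. Finally let
$\tau_s=\tau_s[1,\zeta_s]$, where
$$
\zeta_s(x_3)=\Big[1-\chi\Big(\frac{h-2x_3}{s}\Big)\Big]
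\Big[1-\chi\Big(\frac{h+2x_3}{s}\Big)\Big].
$$
Then $|\tau_s|\leq C/s$. Also, $\zeta_s=1$ where $\dist(x_3,\partial
I)\geq s$, and $\zeta_s\equiv0$ if $s\geq h$.

\begin{lemma} \label{lem:annulus}
If $b\leq s\leq R/2$, then
$$
\frac1h\int\tau_s:S\geq b-\frac Cs\Big(1+\frac{s^2}{h^2}\Big)
\frac1h\int_{A^s\times I}\Big(W(F)+\frac{b^2}{r^2}\Big).
$$
\end{lemma}

\begin{proof}
If $s<h$, cover $I$ by subintervals $I_j$ of length $s$ with bounded
overlap. Take a subordinate partition of unity with
$|\omega_j^{(k)}|\leq Cs^{-k}$ for $k\leq2$. If $s\geq h$, take the
single interval $I_1=I$ and $\omega_1=1$. In both cases $\tau_s$ is the
sum of the fields $\tau^j=\tau_s[\omega_j,\omega_j\zeta_s]$, and
$|\tau^j|\leq C/s$.

Since $\nabla f=F+FP$, (R) gives a rotation $T$ for each block
$A^s\times I_j$, with
$$
\int_{A^s\times I_j}|F-T|^2\leq C\Big(1+\frac{s^2}{h^2}\Big)
\int_{A^s\times I_j}\big(W(F)+|P|^2\big).
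$$
Put $G=T^TF-\Id$. Then $|S-\sym G|\leq C|G|^2$, by Taylor expansion for
small $G$ and trivially otherwise. Moreover
$$
G=(T^T\nabla f-\Id)-P-GP,
$$
and the first term is a gradient. Therefore
$$
\int\tau^j:S\geq b\int_I\omega_j
-\frac Cs\int_{A^s\times I_j}\big(|F-T|^2+|P|^2\big).
$$
Summing over $j$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low1}]
We may assume $r_1\leq h^2/b$. Let $s_0=Mr_0$ and $s_1=r_1/M$, where
$M\geq2$ is a constant fixed below. If $s_1\leq s_0$, then
$\Lambda(r_0,r_1)\leq C$ and the claim is trivial. Otherwise set
$$
\Sigma=\int_{s_0}^{s_1}2bK(s)\,\tau_s\,\frac{ds}{s}.
$$
Then $|\Sigma|\leq Cb/r$, and $\Sigma$ vanishes outside
$\Omega=\{s_0<r<2s_1\}\times I$. On $\Omega$, the weight
$\kappa=b/r+br/h^2$ is at most $3/M$. Lemma~\ref{lem:annulus} gives
$$
\frac1h\int_\Omega\Sigma:S\geq2b^2\Lambda(s_0,s_1)
-\frac{C_1}{h}\int_\Omega\kappa\Big(W(F)+\frac{b^2}{r^2}\Big),
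$$
with $C_1$ independent of $M$. Take $M=6(C_1+1)$, so that
$\eta=(C_1+1)\kappa\leq1/2$. Lemma~\ref{lem:young}, applied to
$\Sigma/(1-\eta)$, yields
$$
\Sigma:S\leq(1-\eta)W(F)+q^*(\Sigma)+C\kappa b^2/r^2 .
$$
Now $1-\eta+C_1\kappa=1-\kappa\leq\det Q$, and $\frac1h\int_\Omega
\kappa r^{-2}\leq C$. Hence
\begin{equation}
\En(f;r_0,r_1)\geq2b^2\Lambda(s_0,s_1)-\frac1h\int_\Omega q^*(\Sigma)
-Cb^2 .
\label{eq:dual}
\end{equation}

Only $s\in(r/2,r)$ contributes to $\Sigma$ at radius $r$. For
$2s_0<r<s_1$ we have $\int_{s_0}^{s_1}\chi(r/s)\,ds/s=
\mathrm{const}-\log r$. With $\sigma_*=\cof\nabla^2(-x_1\log r)$, it
follows that in this range
$$
\Sigma=\begin{cases}
2bK_0\diag(\sigma_*,\nu\tr\sigma_*)&\text{if }r<\dist(x_3,\partial I),\\
2bK_1\diag(\sigma_*,0)&\text{if }r>2h.
\end{cases}
$$
The rest of $\Omega$ consists of boundedly many dyadic annuli and the
layers $\dist(x_3,\partial I)\leq r<h$. By $|\Sigma|\leq Cb/r$, it
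contributes $O(b^2)$ to $\frac1h\int q^*(\Sigma)$. One computes
$\tr\sigma_*=-2\cos\theta/r$ and
$|\sigma_*^\circ|^2=2\sin^2\theta/r^2$, so that
$$
\int_0^{2\pi}q_i^*(\sigma_*)\,d\theta=\frac{1}{4K_ir^2}.
$$
By (\ref{eq:planar}), $\frac1h\int q^*(\Sigma)\leq
b^2\Lambda(s_0,s_1)+Cb^2$. We insert this in (\ref{eq:dual}) and use
$\Lambda(s_0,s_1)\geq\Lambda(r_0,r_1)-C$.
\end{proof}

\subsection{Large Burgers vectors}

\begin{theorem} \label{thm:low2}
If $b\geq h$, then $E\geq c\,m\,h^2$, where
$$
m=\min\{\log(R/b),\ \log^{3/11}(b/h)\}.
$$
\end{theorem}

\begin{remark}
Divergence without a rate can be extracted from the zero thickness
theory, by restricting to a fixed annulus. The theorem needs instead a
quantitative substitute for the straight rulings of an isometric
immersion \cite{P}. Lemma~\ref{lem:shift} provides it.
\end{remark}

The idea is the following. If the energy is small, the sheet is nearly
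planar on some large circle. Near the core it must be steep, in order
to store the length $b$. The length stored at steep slopes can change
only very slowly from one cross section to the next. So there is a long
and narrow fold, and such a fold has a large bending energy.

By (\ref{eq:KMP}) we may assume that $m$ exceeds any fixed constant. We
scale to $b=1$, and restrict $f$ to $r<e^m$. Thus, for the rest of this
section,
$$
R=e^m,\qquad L=\log(1/h)\geq m^{11/3}.
$$
Suppose that $\En(f)\leq\Gamma h^2$ with $1\leq\Gamma\leq m$, and put
$$
\delta=(\Gamma/L)^{3/2}.
$$

The first lemma replaces $f$ by a smooth surface. It uses the
commutator estimate of \cite{CET,CDS}. The exponents in (B) are those
of the fractional rigidity theory in \cite{LPS}.

\begin{lemma} \label{lem:smooth}
There is a smooth map $y:\{3\leq r\leq R-2\}\to\R^3$ whose metric
$g=Dy^TDy$ satisfies $|g-\Id|\leq1/4$, and
$$
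\int|D^2y|^2\leq C\Gamma,\qquad\int|Dg|\,|D^2y|\leq C\delta,\qquad
\int|Dg|\leq C\Gamma h^{1/4}.
$$
\end{lemma}

\begin{proof}
Let $J_\ell$ be a standard mollifier of radius $\ell$, and let
$B_\ell(z)$ denote discs, both in natural coordinates. Let $u$ be the
average of $f$ over $I$, convolved with $J_h$, and let $V=Du$. These
are defined for $2\leq r\leq R-1$. Apply (R) on $B_h(z)\times I$, and
let $T_z$ be the first two columns of the resulting rotation. Then
$$
|V(z)-T_z|^2+h^2|DV(z)|^2\leq\frac{C}{h^3}\int_{B_h(z)\times I}W(F).
$$
The right side is at most $C\Gamma$, and its integral in $z$ is at most
$C\Gamma h^2$. Hence
\begin{equation}
\int|DV|^2\leq C\Gamma,\qquad\|V^TV-\Id\|_{L^2}\leq C\Gamma h .
\label{eq:V}
\end{equation}

Extend $V$, as a function of $x$, by reflecting in the two boundary
circles and interpolating to constants. The extension has
$\int_{\R^2}|\nabla V|^2\leq C\Gamma$. The interval $[h^{1/2},h^{1/4}]$
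has measure $L/4$ for $d\ell/\ell$. By (B), it contains an $\ell$ with
$\ell^{-2}\varpi(4\ell)^3\leq C\delta$.

Let $o(z)^2$ be the mean of $|V-\bar V|^2$ over $B_\ell(z)$, where
$\bar V$ is the mean of $V$ there. By Jensen's inequality,
$$
o(z)^3\leq\frac{C}{\ell^4}\int_{|\xi|\leq4\ell}\int_{|x'-x|\leq2\ell}
|V(x'+\xi)-V(x')|^3\,dx'\,d\xi .
$$
Together with the Poincar\'e inequality, this gives
\begin{equation}
\sup o^3+\ell^{-2}\int o^3\leq C\delta,\qquad
\ell^{-2}\int o^2\leq C\Gamma .
\label{eq:osc}
\end{equation}

Set $y=u*J_\ell$. Then $\int|D^2y|^2\leq C\Gamma$ and $|D^2y|\leq
Co/\ell$. Write $g-\Id=g_1-g_2$, where
$$
g_1=(V^TV-\Id)*J_\ell,\qquad
g_2=(V^TV)*J_\ell-(V*J_\ell)^T(V*J_\ell).
$$
Adding a constant to $V$ does not change $g_2$, so
$|g_2|+\ell|Dg_2|\leq Co^2$. By (\ref{eq:V}),
$$
\sup|g_1|+\|Dg_1\|_{L^2}\leq C\Gamma h/\ell\leq C\Gamma h^{1/2}.
$$
With (\ref{eq:osc}) we obtain
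\begin{gather*}
|g-\Id|\leq C\Gamma/L+C\Gamma h^{1/2},\qquad
\int|Dg|\leq C\Gamma\ell+C\Gamma h^{1/2}R,\\
\int|Dg|\,|D^2y|\leq C\delta+C\Gamma^{3/2}h^{1/2}.
\end{gather*}
For large $m$ we have $R\leq h^{-1/4}$ and $h^{1/2}\leq L^{-3/2}$, and
$\Gamma/L$ is small. The lemma follows.
\end{proof}

Now let $H=\{t\geq t_0\}$ be a half plane in orthonormal natural
coordinates $(s,t)$, contained in $\{r>3\}$. Let $r_*<R-2$, let
$U=H\cap\{r<r_*\}$, and let $U_t$ be the cross section of $U$ at height
$t$. For a unit vector $\mathbf e\in\R^3$ put
$$
w=y\cdot\mathbf e,\qquad p=w_s-\mathrm{const}.
$$

\begin{lemma} \label{lem:shift}
Let $\Theta$ be smooth, and suppose that $\Theta$ vanishes in a
neighborhood of the values taken by $p$ on $H\cap\{r=r_*\}$. Then
$G(t)=\int_{U_t}\Theta(p)\,ds$ satisfies, for $t_0\leq t\leq t'$,
\begin{multline*}
|G(t')-G(t)|\leq C\sup|\Theta''|\int_U|Dg|\\
+C(t'-t)\int_U\big(|\Theta''(p)|+|\Theta'''(p)|\big)|Dg|\,|D^2y| .
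\end{multline*}
\end{lemma}

\begin{remark}
If $w$ is the height of a ridge and $\Theta(p)=p^2/2$, then $G$ is the
length taken up by the cross section. This is the quadratic term in the
asymptotic shift of \cite{V}. We will take $\Theta$ to see only steep
slopes.
\end{remark}

\begin{proof}
Extended by zero, $\Theta(p)$ is smooth on $H$ and has bounded
support. Differentiating twice and integrating by parts in $s$,
\begin{equation}
G''=\int\big(\Theta''(p)w_{st}^2+\Theta'(p)w_{stt}\big)\,ds
=-\int\Theta''(p)\det D^2w\,ds .
\label{eq:G}
\end{equation}

Let $\mathbf n$ be the unit normal of $y$, and $\mathrm{II}$ its second
fundamental form. The tangential part of $D^2y$ is given by the
Christoffel symbols, so it is $O(|Dg|)$. Also $|Dg|+|D\mathbf n|\leq
C|D^2y|$. Hence, up to errors $O(|Dg||D^2y|)$, we have $\det
D^2w=(\mathbf n\cdot\mathbf e)^2\det\mathrm{II}$, and $\det\mathrm{II}$
equals
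$$
y_{ss}\cdot y_{tt}-|y_{st}|^2=\partial_s(y_s\cdot y_{tt})
-\partial_t(y_s\cdot y_{st}).
$$
The two products on the right are $O(|Dg|)$. Moving the factor
$(\mathbf n\cdot\mathbf e)^2$ inside the derivatives, we find
$$
\det D^2w=\dv Y+Z,\qquad|Y|\leq C|Dg|,\qquad|Z|\leq C|Dg||D^2y| .
$$
Integrate (\ref{eq:G}) from $t$ to $\infty$ and use the divergence
theorem. Since $|Dp|\leq|D^2y|$, we get
$$
|G'(t)|\leq C\sup|\Theta''|\int_{U_t}|Dg|\,ds
+C\int_U\big(|\Theta''(p)|+|\Theta'''(p)|\big)|Dg|\,|D^2y| .
$$
One more integration in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low2}]
Suppose that $\En(f)\leq\Gamma h^2$ with $\Gamma=c_1m$. The small
constant $c_1$ is fixed below, and $m$ is large depending on $c_1$. No
other constant depends on $c_1$. Let $y$ be as in
Lemma~\ref{lem:smooth}, and let $\eta=1/600$.

\smallskip
{\em Step 1: a circle where the sheet is nearly planar.} There are at
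least $m/2$ disjoint dyadic annuli in $\{20<r<R-2\}$. On one of them,
$\int|D^2y|^2\leq Cc_1$. By the Cauchy--Schwarz inequality, it contains
a circle $r=r_*$ with $\oint|D^2y|\leq C\sqrt{c_1}$. Let $T$ be the
value of $Dy$ at a point of this circle. For small $c_1$,
\begin{equation}
|Dy-T|\leq\eta\quad\text{on }r=r_*,\qquad|Te_2|\geq1/2 .
\label{eq:quiet}
\end{equation}

\smallskip
{\em Step 2: a steep cross section near the core.} For $\mathbf
o=e_1,e_2,-e_1,-e_2$, consider the half plane $x\cdot\mathbf o>1$, with
$\theta$ in $(-\frac\pi2,\frac\pi2)$, $(0,\pi)$,
$(\frac\pi2,\frac{3\pi}2)$, $(\pi,2\pi)$ respectively. There
$|z-x|\leq1$ and $|\nabla z-\Id|\leq1/(2\pi)$. So $z$ is injective, and
by the contraction principle its image contains
$H_{\mathbf o}=\{z\cdot\mathbf o\geq5\}$. Each $H_{\mathbf o}$ lies in
$\{r\geq4\}$.

Consider the polygonal path with successive vertices
$$
z=(5,-6),\ (5,5),\ (-5,5),\ (-5,-5),\ (5,-5).
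$$
Its four sides lie on the four lines $\partial H_{\mathbf o}$. Since
$z$ increases by $e_2$ in one turn, the path is a closed loop in $A$,
and it lies in $\{r<9\}$. If $\mathbf v$ is its unit tangent in natural
coordinates, then $\oint Dy\,\mathbf v\,ds=0$ and $\oint\mathbf
v\,ds=e_2$. With $\mathbf e=-Te_2/|Te_2|$, this gives
$$
\oint\mathbf e\cdot(Dy-T)\mathbf v\,ds=|Te_2|\geq1/2 .
$$
One side contributes at least $1/8$. Fix its vectors $\mathbf v$ and
$\mathbf o$, and let
$$
H=H_{\mathbf o},\qquad(s,t)=(z\cdot\mathbf v,z\cdot\mathbf o),\qquad
p=\mathbf e\cdot(Dy-T)\mathbf v .
$$
Then $|p|\leq C$, and $p\leq\eta$ on $r=r_*$ by (\ref{eq:quiet}). The
side has length at most $11$, so
\begin{equation}
\int_{U_5}(p-3\eta)_+\,ds\geq\tfrac18-33\eta\geq\tfrac1{16}.
\label{eq:steep}
\end{equation}

\smallskip
{\em Step 3: choice of a slope.} Let $n=\lceil m\rceil$, $a=\eta/n$ and
$p_j=2\eta+ja$ for $0\leq j\leq n$. Fix a smooth convex $\Theta$ with
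$\Theta(\xi)=0$ for $\xi\leq0$ and $\Theta(\xi)=\xi-\frac12$ for
$\xi\geq1$. For $0\leq j<n$ put
$$
G_j(t)=\int_{U_t}a^2\,\Theta\Big(\frac{p-p_j}{a}\Big)ds,\qquad
\gamma_j=\max_{t\geq5}G_j(t).
$$
The $\gamma_j$ are nonincreasing in $j$. We have $\gamma_0\leq CaR$,
and $\gamma_{n-1}\geq a/16$ by (\ref{eq:steep}). Let $k_j$ and $d_j$ be
the integrals of $|D^2y|^2$ and of $|Dg||D^2y|$ over
$U\cap\{p_j<p<p_{j+1}\}$. With sums over $0\leq j\leq n-3$,
$$
\sum\log\frac{\gamma_j}{\gamma_{j+2}}\leq2\log(CR)\leq Cn,\qquad
\sum k_{j+1}\leq C\Gamma,\qquad\sum d_{j+2}\leq C\delta .
$$
In each sum the terms are nonnegative, so at most a quarter of them
exceed four times the average. Hence there is a $j$ with
\begin{equation}
\gamma_j\leq C\gamma_{j+2},\qquad k_{j+1}\leq C\Gamma/n,\qquad
d_{j+2}\leq C\delta/n .
\label{eq:level}
\end{equation}

\smallskip
{\em Step 4: a long and narrow fold.} Write $\gamma=\gamma_{j+2}$. The
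second and third derivatives of the function of $p$ that defines
$G_{j+2}$ are bounded by $C$ and $C/a$. They vanish unless
$p_{j+2}<p<p_{j+3}$. Lemmas~\ref{lem:smooth} and~\ref{lem:shift}, with
(\ref{eq:level}) and $an=\eta$, give
$$
|G_{j+2}(t')-G_{j+2}(t)|\leq C\Gamma h^{1/4}+C\delta\,|t'-t| .
$$
The first term is less than $\gamma/2$ for large $m$, because
$\gamma\geq c/m$ and $h\leq\exp(-m^{11/3})$. Starting from a maximum
point, we see that $G_{j+2}>0$ on an interval of length
$c\gamma/\delta$.

Let $t$ be in this interval. On some component of $U_t$, the function
$p$ exceeds $p_{j+2}$, while $p\leq\eta$ at its endpoints. So
$\int|p_s|\,ds\geq a$ on the set $U_t\cap\{p_{j+1}<p<p_{j+2}\}$. The
integrand of $G_j$ is at least $a^2/2$ on this set. Its length is
therefore at most $2\gamma_j/a^2\leq C\gamma/a^2$. By the
Cauchy--Schwarz inequality, the integral of $p_s^2$ over it is at least
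$ca^4/\gamma$. Integrating in $t$,
$$
k_{j+1}\geq ca^4/\delta .
$$
Comparison with (\ref{eq:level}) gives $\Gamma\delta m^3\geq c$. But
$$
\Gamma\delta m^3=c_1^{5/2}\,m^{11/2}L^{-3/2}\leq c_1^{5/2},
$$
which is a contradiction for small $c_1$.
\end{proof}

\section{Upper bounds} \label{sec:upper}

The use of a single fold for a dislocation is due to Conti, as
presented in \cite{KMP}. We build the fold by the recipe of \cite{V}.
The cross sections are free of stretching, and the displacement along
the ridge is chosen to cancel the shear. We need an exact nonlinear
version of this recipe, because the slopes are of order one when $b\geq
h$.

Let $y$ be a smooth surface with unit normal $\mathbf n$, whose metric
$g=Dy^TDy$ has $|g-\Id|\leq1/2$. The deformation $f=y+x_3\mathbf n$ has
$F=(Dy+x_3D\mathbf n\,|\,\mathbf n)$, so
\begin{equation}
W(F)\leq C\big(|g-\Id|^2+h^2|D^2y|^2\big).
\label{eq:lift}
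\end{equation}

\subsection{Self similar test solutions}

\begin{lemma} \label{lem:ridge}
There is $M_0$ such that the following holds for $a\geq b$ and $X\geq
M_0a$. There is a smooth map $y=(x+V,Z)$ on $\{r\geq a\}$ with
$|g-\Id|\leq1/2$ and
$$
\int\big(|g-\Id|^2+h^2|D^2y|^2\big)\leq
C\Big(\frac{b^2a^3}{X^3}+\frac{h^2bX}{a^2}\Big).
$$
For $a\leq r\leq2a$ and $k\leq2$, it satisfies $|\nabla^kV|\leq
Cba^{-k}$ and $|\nabla^kZ|\leq C\sqrt{ba}\,a^{-k}$.
\end{lemma}

\begin{proof}
Fix an odd $\psi\in C_c^\infty(-1,1)$ with $|\psi|\leq1$ and
$\int\psi^2=1$. For $0\leq t\leq1$ let
$$
\Psi(\eta)=\int_0^\eta\psi^2,\qquad
\Phi(\eta,t)=\int_{-1}^\eta\psi\sqrt{2-t\psi^2}.
$$
Then $\Psi=\pm\frac12$ for $\pm\eta\geq1$. The function $\Phi$ is
smooth, even in $\eta$, and zero for $|\eta|\geq1$.

On $x_1\geq0$ we use natural coordinates with $|\theta|\leq\pi/2$.
Subscripts $1,2$ on $U,Y,Z$ denote derivatives in $z$. Define
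\begin{gather*}
\rho(z_1)=a\big(1+z_1^2/X^2\big)^{2/5},\qquad\eta=z_2/\rho,\qquad
t=b/\rho,\\
Y=z_2-b\Psi(\eta),\qquad Z=\sqrt{b\rho}\;\Phi(\eta,t).
\end{gather*}
Then $Y_2=1-t\psi^2$ and $Z_2=\sqrt t\,\psi\sqrt{2-t\psi^2}$, so
$Y_2^2+Z_2^2=1$. Each cross section is thus free of stretching, and
takes up exactly the length $b$. Also,
$$
Y_1=\rho't\,\eta\psi^2,\qquad
Z_1=\rho'\sqrt t\,\big(\tfrac12\Phi-\eta\Phi_\eta-t\Phi_t\big).
$$
Hence $Y_1Y_2+Z_1Z_2=\rho't\,\xi(\eta,t)$, where $\xi$ is smooth, odd
in $\eta$, and zero for $|\eta|\geq1$. Its primitive
$\Xi=\int_{-1}^\eta\xi$ also vanishes for $|\eta|\geq1$. Put
$$
U=-b\rho'\,\Xi(\eta,t),\qquad y=(z_1+U,Y,Z).
$$
Then $U_2=-(Y_1Y_2+Z_1Z_2)$, and therefore
$$
g_{11}=(1+U_1)^2+Y_1^2+Z_1^2,\qquad g_{12}=U_1U_2,\qquad
g_{22}=1+U_2^2 .
$$

Let $\vartheta=\rho/(X+z_1)\leq a/X$. We have $|\rho^{(k)}|\leq
C\vartheta^k\rho^{1-k}$ for $k\leq3$. This gives $|U_1|\leq
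Ct\vartheta^2$, $|U_2|+|Y_1|\leq Ct\vartheta$ and $|Z_1|\leq C\sqrt
t\,\vartheta$. For $k\leq2$, it also bounds the derivatives of order
$k$ of $U$ and $Y-z_2$ by $Cb\rho^{-k}$, and those of $Z$ by
$C\sqrt{b\rho}\,\rho^{-k}$. Consequently
$$
|g-\Id|\leq Ct\vartheta^2,\qquad|D^2y|\leq C\sqrt t/\rho,
$$
and both vanish for $|z_2|\geq\rho$. The first is at most $1/2$ if
$M_0$ is large. The energy is bounded by
$$
C\int_0^\infty\Big(\frac{b^2\rho^3}{(X+z_1)^4}
+\frac{h^2b}{\rho^2}\Big)dz_1 .
$$
Both terms decay like $(1+z_1/X)^{-8/5}$, which gives the stated bound.

On $x_1\leq0$ we take the isometry
$$
y=\Big(x_1,\ x_2+\frac{b}{2\pi}(\theta-\pi),\ 0\Big),\qquad
\frac\pi2\leq\theta\leq\frac{3\pi}{2}.
$$
Where $x_1=0$ and $r\geq a$, we have $|z_2|\geq a+b/4>\rho(0)$. Near
these points the first formula reads $y=(z_1,z_2\mp b/2,0)$, so the two
pieces join smoothly. The bounds on $V$ and $Z$ follow from those
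above, since $\rho$ is comparable to $a$ for $r\leq2a$.
\end{proof}

\subsection{Construction of the upper bound}

\begin{theorem} \label{thm:up}
If $b\geq h$, then $E\leq Ch^{3/2}b^{1/2}$. If $b\leq h$, then $E\leq
b^2\Lambda(b,R)+Cb^2$.
\end{theorem}

\begin{proof}
For $b\geq h$, use Lemma~\ref{lem:ridge} and (\ref{eq:lift}) with $a=b$
and $X=M_0b\sqrt{b/h}$.

For $b\leq h$, take $a=Mh^2/b$ and $X=M_0a$, with a large constant
$M>4$. We define $f$ for all $r>b$ and then restrict it to $r<R$.

\smallskip
{\em The outer region $r\geq a$.} Replace $(V,Z)$ in
Lemma~\ref{lem:ridge} by $(1-\chi(r/a))(V,Z)$. On $a\leq r\leq2a$, the
new surface has
$$
|g-\Id|\leq Cb/a\leq C/M,\qquad|D^2y|\leq Cb^{1/2}a^{-3/2}.
$$
For large $M$, (\ref{eq:lift}) applies and gives
$\En(f;a,\infty)\leq Cb^2$. At $r=a$, the map $f$ is the identity.

\smallskip
{\em The inner region $r\leq a$.} Here we use the classical fields of a
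straight dislocation \cite{HL}. Let $\alpha_i=B_i/(B_i+\mu)$. Choose
bounded Lipschitz functions $\alpha,\tilde\alpha,\kappa$ of $r$, with
derivatives $O(1/r)$, such that
$$
(\alpha,\tilde\alpha,\kappa)=\begin{cases}
(\alpha_0,1-\alpha_0,0)&r\leq h,\\
(\alpha_1,1-\alpha_1,1)&2h\leq r\leq a/2,\\
(0,0,0)&r=a.\end{cases}
$$
Set $f=(x+V_0,\ (1+d)x_3)$, where
\begin{align*}
V_0&=\frac{b}{2\pi}\left[e_1\int_r^a\tilde\alpha\,\frac{dr'}{r'}
+\frac\alpha2(\cos2\theta,\sin2\theta)\right],\\
d&=\kappa\,\frac{\nu}{1-\nu}\,\frac{b(1-\alpha_1)\cos\theta}{\pi r}.
\end{align*}
This is also the identity at $r=a$. We have $|\nabla f-\Id|\leq Cb/r$.
With $e=\sym(\nabla V_0-P)$, it follows that
$$
W(F)\det Q\leq q(\diag(e,d))+Ch^2|\nabla d|^2+Cb^3/r^3 .
$$
The last two terms integrate to $O(b^2)$, because $d=0$ for $r\leq h$.
So does the first term on the annuli $h<r<2h$ and $a/2<r<a$. On the
remaining two ranges, $i=0,1$, a direct calculation gives
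$$
\tr e=-\frac{b(1-\alpha_i)\cos\theta}{\pi r},\qquad
|e^\circ|^2=\frac{b^2\alpha_i^2\sin^2\theta}{2\pi^2r^2}.
$$
By (\ref{eq:planar}), $q(\diag(e,d))=q_i(e)$ there, and
$$
\int_0^{2\pi}q_i(e)\,d\theta=\frac{b^2}{2\pi r^2}
\big(\mu\alpha_i^2+B_i(1-\alpha_i)^2\big)=\frac{K_ib^2}{r^2}.
$$
Integrating up to $\min(R,a)$ gives $b^2\Lambda(b,R)+O(b^2)$.
\end{proof}

Theorems~\ref{thm:low1} and~\ref{thm:up} prove (\ref{eq:main1}).
Theorems~\ref{thm:low2} and~\ref{thm:up}, with (\ref{eq:KMP}), prove
(\ref{eq:main2}).

\section{Structure of the buckled dislocation} \label{sec:structure}

Since Theorem~\ref{thm:low1} is local, it also determines how the
energy is distributed.

\begin{theorem}
Let $b\leq h$ and $\En(f)\leq E+b^2$. For all $b\leq r_0\leq r_1\leq R$,
$$
\big|\En(f;r_0,r_1)-b^2\Lambda(r_0,r_1)\big|\leq Cb^2 .
$$
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:low1}. For the upper bound, apply
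that theorem on $(b,r_0)$ and $(r_1,R)$, and subtract from the bound
for $\En(f)$ given by Theorem~\ref{thm:up}.
\end{proof}

An almost minimizer therefore has three regions. For $r<h$, it has the
energy of the classical plane strain field. For $h<r<h^2/b$, it has the
energy of the plane stress field, with the coefficient
$K_1=\mathsf Y/(8\pi)$ familiar from \cite{SN}, where $\mathsf
Y=2\mu(1+\nu)$ is Young's modulus. All of the sheet beyond $h^2/b$
holds only $O(b^2)$. This identifies $h^2/b$ as the buckling radius, up
to a constant factor. For an infinite sheet,
$$
E=\frac{\mu(2-\nu^2)}{4\pi(1-\nu)}\,b^2\log\frac hb+O(b^2).
$$

\section{Discussion} \label{sec:discussion}

For $b\leq h$, our results confirm the picture of \cite{NP,SN} in a
fully nonlinear model, including the constants. We have not determined
the term of order $b^2$, which contains the energy of the core and of
the buckled region. Nor do we claim that minimizers look like our
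ridge far from the core.

For $b\gg h$, we have shown that a small amount of stretching cannot
remove the divergence found in \cite{K}. It can only slow it down. The
exact order is still open when $b/R=(h/R)^\beta$ with $0<\beta<1$. For
$R=\infty$ we know only that $E/h^2$ lies between $\log^{3/11}(b/h)$
and $(b/h)^{1/2}$, up to constants.

The exponent $3/11$ reflects two features of the proof. A fold of
aspect ratio $1/\delta$ costs only $h^2/\delta$ in bending. Also, in
Step 3 we allow the steepest part of the fold to disappear a little at
a time, over about $m$ different length scales. To reach the exponent
$1$, one would have to rule out both mechanisms. We do not know whether
a sheet can use them to go below $h^2\log(R/b)$.

\end{document}
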